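\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\X}{\mathrm X}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
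\title{Chromatic defect, traces, and higher real $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carrick's computation of the chromatic defect of the higher real $K$-theories $\EO_n(G)$ and of the Real Johnson--Wilson spectra $\ER(n)$. The upper bounds come from an element of trace one in the homology of Ravenel's spectrum $\X(m)$, and the lower bounds from cancelling a power series. No stacks, spectral sequences, or Galois theory of ring spectra enter the argument. It also shows that finite spectra, the $K(n)$-local sphere, and the image of $J$ spectrum have infinite defect.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real $K$-theory has no complex orientation, but it acquires one after tensoring with the second term of Ravenel's sequence of Thom spectra
\[\Sph=\X(1)\to\X(2)\to\cdots\to\X(\infty)=\MU.\]
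For $\mathrm{tmf}$, the fourth term suffices. Starting from these examples of Hopkins \cite{hopkins}, Carrick \cite{carrick} defined the \emph{chromatic defect} $\Phi(A)$ of a spectrum $A$ as the least $m$ for which $A\otimes\X(m)$ is complex-orientable. His main computation determines $\Phi$ for the two standard families that generalize $\mathrm{KO}$ to higher heights. The purpose of this paper is to prove that result more simply.

\subsubsection*{Fixed points and stacks}
Both families consist of homotopy fixed points $M^{hG}$, with $G$ finite. Carrick attaches a stack to $M^{hG}$ and identifies it with a quotient stack. For Morava $E$-theory this uses the Galois theorem of Mathew--Meier \cite[Theorem 5.10]{mm}. He then pulls back to the moduli of formal groups with an $m$-jet, decides when the pullback is discrete, deduces that it is affine, and returns to topology by the Adams--Novikov spectral sequence. For $\ER(n)$, which is not known to be a ring spectrum, he must also construct a multiplication on $\ER(n)\otimes\X(m)$ along the way.

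\subsubsection*{Traces}
We work instead with the action of $G$ on the cohomology of $\CP^m$. If this action is faithful at every point of the coefficient ring, then Dedekind's lemma on characters gives an element of trace one in the homology of $\X(m)$. That element makes $M^{hG}\otimes\X(m)$ a retract of $M\otimes\X(m)$, so it is complex-orientable. Conversely, an orientation is a coordinate fixed by $G$, and a change of coordinates that fixes a coordinate is the identity. Neither direction needs a product on $M$.

\subsection{Main results and outline of the paper}

\subsubsection*{Sections 2 and 3}
To an automorphism $g$ of an even ring spectrum $R$ we attach an ideal $I_g(m)\subset R_*$, which measures the action of $g$ on $R^*(\CP^m)$. In terms of these ideals we prove a general lower bound for chromatic defect (Proposition \ref{prop:lower}) and a general upper bound (Theorem \ref{thm:upper}).

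\subsubsection*{Section 4}
Let $\Gamma$ be a formal group of height $n\geq1$ over a perfect field $k$ of characteristic $p$, and let $E=E(k,\Gamma)$ be its Morava $E$-theory. The Morava stabilizer group $\mathbb G_n=\Aut(k,\Gamma)$ acts on $E$, and $\Aut(\Gamma)\subset\mathbb G_n$ is the subgroup acting trivially on $k$. Let $\nu$ be the valuation on $\End(\Gamma)$ for which a nonzero endomorphism $f$ has leading term of degree $p^{n\nu(f)}$. For a finite subgroup $G\subset\mathbb G_n$, put $\EO_n(G)=E^{hG}$ and
\[N(G)=\max\{\,n\,\nu(g-1) : 1\neq g\in G\cap\Aut(\Gamma)\,\},\]
where the maximum of the empty set is $0$.

\begin{theorem}\label{thm:eo}
We have $\Phi(\EO_n(G))=p^{N(G)}$. This number is $p^{n/(p-1)}$ if $p$ divides the order of $G\cap\Aut(\Gamma)$, and it is $1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:er}
For $n\geq1$ we have $\Phi(\ER(n))=2^n$. If $m\geq2^n$, then $\ER(n)\otimes\X(m)$ is a Landweber exact homotopy commutative ring spectrum, and its restriction map to $\mathrm E(n)\otimes\X(m)$ is a ring map.
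\end{theorem}

These are Theorems 6.7 and 6.5 of \cite{carrick}, whose numbering we take from the arXiv version. The formula for $N(G)$ printed there needs a correction for certain groups that act nontrivially on $k$; see Remark \ref{rmk:galois}. Our lower bound also recovers Carrick's examples of infinite defect (Corollary \ref{cor:infinite}). We do not treat his results on Wood-type spectra.

\subsection{Inputs and earlier work}
Beyond the construction of the spectra involved and standard facts about complex orientations, the computation of $\Phi$ uses one substantial theorem, the Hopkins--Ravenel theorem (Theorem \ref{thm:hr}). Its only job is to move $\X(m)$ inside the homotopy fixed points. This use of it follows Mathew--Meier \cite{mm}, so it is also an input to the original proof of Theorem \ref{thm:eo}. For $\ER(n)$, Carrick makes the same interchange using geometric fixed points instead.

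The idea that the defect is controlled by automorphisms acting trivially on a jet is due to Hopkins and Carrick, and Lemma \ref{lem:key} is that idea written in coordinates. Lemma \ref{lem:trace} is classical in the Galois theory of commutative rings \cite{chr}, and the retraction in Theorem \ref{thm:upper} is Higman's averaging argument \cite{higman}. Meier--Naumann--Noel \cite[Appendix B]{cmnn} showed earlier that $\EO_n(G)$ becomes complex-orientable after tensoring with a suitable finite even complex. As Carrick observed, this implies that its defect is finite.

\section{Orientability and the action on $\CP^m$}

We call a homotopy commutative ring spectrum an \emph{even ring} if its homotopy groups lie in even degrees. Unless stated otherwise, $1\le m\le\infty$.

\subsection{Orientations and $\X(m)$}

\begin{definition}[\cite{carrick}]
A spectrum $A$ is \emph{complex-orientable} if, for each $l\geq1$, the attaching map $\Sph^{2l+1}\to\CP^l$ of the top cell of $\CP^{l+1}$ becomes null after tensoring with $A$. Equivalently, each map $A\otimes\CP^l\to A\otimes\CP^{l+1}$ has a retraction.
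\end{definition}

This property passes to retracts and to tensor products with arbitrary spectra. Even rings have it, and hence so do their homotopy modules.

If $A$ is complex-orientable, composing the retractions gives a retraction of $A\to A\otimes\Sigma^{-2}\CP^\infty$. It follows that every map $\Sph\to A$ extends over $\Sigma^{-2}\CP^\infty$. For a ring spectrum, such an extension of the unit is a complex orientation in the usual sense.

The spectrum $\X(m)$ is the Thom spectrum of $\Omega\mathrm{SU}(m)\to\Omega\mathrm{SU}\simeq\mathrm{BU}$. It is a homotopy commutative ring spectrum with a canonical class in $\X(m)^2(\CP^m)$. We need the following standard calculation \cite[\S6.5]{green}. If $R$ is an even ring with orientation $x$, then
\[R_*\X(m)=R_*[b_1,\ldots,b_{m-1}],\qquad |b_i|=2i,\]
and the image of the canonical class in $(R\otimes\X(m))^*(\CP^m)=R_*\X(m)[x]/(x^{m+1})$ is
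\[b(x)=x+b_1x^2+\cdots+b_{m-1}x^m.\]

\subsection{The ideals $I_g(m)$}
Let $g$ be a homotopy ring automorphism of $R$. It acts on $R^*(\CP^\infty)=R_*[[x]]$ and takes $x$ to another orientation
\[\theta_g(x)=x+c_1(g)x^2+c_2(g)x^3+\cdots.\]
For any spectrum $Y$, the action of $g$ on $(R\otimes Y)^*(\CP^\infty)=(R_*Y)[[x]]$ is therefore
\[z(x)\longmapsto z^g(\theta_g(x)),\]
where $z^g$ is obtained by applying $g$ to the coefficients of $z$. The same holds for $\CP^m$, modulo $x^{m+1}$. Classes coming from $Y^*(\CP^m)$ are fixed, because $g$ preserves the unit of $R$. In particular,
\begin{equation}\label{eq:b}
b^g(\theta_g(x))\equiv b(x)\pmod{x^{m+1}}.
\end{equation}

\begin{definition}
Let $I_g(m)\subset R_*$ be the ideal generated by the elements $ga-a$ for $a\in R_*$ and the coefficients $c_i(g)$ for $1\le i<m$. It is the smallest homogeneous ideal modulo which $g$ acts trivially on $R^*(\CP^m)$.
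\end{definition}

Both of our bounds rest on the following observation.

\begin{lemma}\label{lem:key}
A homomorphism of commutative rings $\phi\colon R_*\X(m)\to K$ satisfies $\phi g=\phi$ if and only if $\phi(I_g(m))=0$.
\end{lemma}

\begin{proof}
Each condition implies that $\phi g=\phi$ on $R_*$, so assume this. The first condition then says that $\phi(b^g)=\phi(b)$, and the second that $\phi(\theta_g)\equiv x$ modulo $x^{m+1}$. By \eqref{eq:b},
\[\phi(b^g)\circ\phi(\theta_g)\equiv\phi(b)\pmod{x^{m+1}}.\]
The series $x+\cdots$ form a group under composition modulo $x^{m+1}$, so the two conditions are equivalent.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Suppose that $I_g(\infty)=R_*$ and that $I_g(m)$ lies in a proper homogeneous ideal $I$. Let $A$ be a spectrum with a class $1\in\pi_0A$, and suppose there is an $R_*$-linear map $\lambda\colon R_*A\to R_*/I$ with $\lambda(1)=1$ and $\lambda g=\lambda$. Then $A\otimes\X(m)$ is not complex-orientable.
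\end{proposition}

\begin{proof}
Let $\phi\colon R_*\X(m)\to R_*/I$ be the $R_*$-algebra map sending each $b_i$ to zero. By Lemma \ref{lem:key}, $\phi g=\phi$. So the map
\[\rho=\lambda\otimes\phi\colon R_*(A\otimes\X(m))=R_*A\otimes_{R_*}R_*\X(m)\longrightarrow R_*/I\]
satisfies $\rho g=\rho$ and $\rho(1)=1$.

If $A\otimes\X(m)$ were complex-orientable, its class $1$ would extend over $\Sigma^{-2}\CP^\infty$. This gives a series $y(x)=x+\cdots$, with coefficients in $R_*(A\otimes\X(m))$, such that $y^g(\theta_g(x))=y(x)$. Applying $\rho$ gives
\[\rho(y)\circ\theta_g=\rho(y)\quad\text{in }(R_*/I)[[x]].\]
Cancelling $\rho(y)=x+\cdots$, we find that $\theta_g(x)\equiv x$ modulo $I$. Thus $I\supset I_g(\infty)=R_*$, a contradiction.
\end{proof}

\section{Traces and homotopy fixed points}

Let $G$ be a finite group. In this section $R$ is an even ring with $G$-action, by which we mean a commutative monoid in $\mathrm{Ho}(\Sp^{BG})$ whose underlying ring is even. An \emph{$R$-module} is a module in $\mathrm{Ho}(\Sp^{BG})$. Ordinary spectra are given the trivial action, and we write $\tr(a)=\sum_{g\in G}ga$.

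\subsection{An element of trace one}

\begin{lemma}\label{lem:trace}
If $I_g(m)=R_*$ for all $1\neq g\in G$, then there is an element $e\in R_0\X(m)$ with $\tr(e)=1$.
\end{lemma}

\begin{proof}
Put $C=R_*\X(m)$. The image of the trace is an ideal of $C^G$. Suppose it is proper. Since $C$ is integral over $C^G$, it then lies in a prime ideal of $C$. So there is a homomorphism $\phi$ from $C$ to a field with $\sum_g\phi g=0$.

Distinct homomorphisms to a field are linearly independent, by Dedekind's lemma. Hence two of the maps $\phi g$ coincide, and $\phi g=\phi$ for some $g\neq1$. By Lemma \ref{lem:key}, $\phi$ kills $I_g(m)=R_*$, which is absurd. So $1$ is a trace, and we let $e$ be the degree zero component of a preimage.
\end{proof}

\begin{example}
Take $R=\mathrm{KU}$, with formal group law $x+y+uxy$, and let $g$ be complex conjugation. Then $gu=-u$ and $\theta_g(x)=x/(1+ux)$. For $m=2$, equation \eqref{eq:b} says that $gb_1=b_1+u$. So $e=-b_1/u$ has trace one.
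\end{example}

\subsection{The upper bound}
Fix a prime and a height $n$. Write $L_n$ for localization at the Johnson--Wilson spectrum $\mathrm E(n)$, and $E_n$ for the Morava $E$-theory of the Honda formal group over $\F_{p^n}$.

\begin{theorem}[{Hopkins--Ravenel \cite[Chapter 8]{orange}; see also \cite[\S4]{mathew}}]\label{thm:hr}
The spectrum $L_n\Sph$ belongs to the thick tensor ideal of spectra generated by $E_n$, and $L_nY\simeq Y\otimes L_n\Sph$ for all spectra $Y$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Suppose that $I_g(m)=R_*$ for all $1\neq g\in G$, and let $M$ be an $R$-module whose underlying spectrum is $L_n$-local. Then $M^{hG}\otimes\X(m)$ is a retract of $M\otimes\X(m)$, and in particular it is complex-orientable. Moreover, for every spectrum $Z$, restriction gives a bijection
\begin{equation}\label{eq:inv}
[Z,M^{hG}\otimes\X(m)]\xrightarrow{\ \cong\ }[Z,M\otimes\X(m)]^G.
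\end{equation}
\end{theorem}

\begin{proof}
Put $N=M\otimes\X(m)$. The element $e$ of Lemma \ref{lem:trace} is adjoint to an equivariant map $\Sigma^\infty G_+\to R\otimes\X(m)$. Consider the composite in $\Sp^{BG}$
\[N\longrightarrow F(G_+,N)\simeq G_+\otimes N\longrightarrow R\otimes\X(m)\otimes N\longrightarrow N\]
of the diagonal, this map, and the module action. On underlying spectra it is multiplication by $\tr(e)=1$, so it is an equivalence. Hence $N$ is a retract of $G_+\otimes N$. The latter is \emph{induced}, meaning that it is equivalent to $G_+\otimes Y\simeq F(G_+,Y)$ for an ordinary spectrum $Y$.

It follows that $N^{hG}$ is a retract of $(G_+\otimes N)^{hG}\simeq N$. It also follows that $[Z,N^{hG}]\to[Z,N]^G$ is bijective, since this holds for induced objects and passes to retracts. So it remains to prove that the natural map
\begin{equation}\label{eq:assembly}
M^{hG}\otimes\X(m)\longrightarrow(M\otimes\X(m))^{hG}
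\end{equation}
is an equivalence.

Let $\mathcal T\subset\Sp^{BG}$ be the thick subcategory generated by the induced objects. The spectra $Y$ with $M\otimes Y\in\mathcal T$ form a thick tensor ideal, and we have just shown that it contains $\X(m)$. The unit of $E_n$ factors through $\X(m)$, so $E_n$ is a retract of $\X(m)\otimes E_n$ and belongs to this ideal. By Theorem \ref{thm:hr}, so does $L_n\Sph$. Therefore $M\simeq M\otimes L_n\Sph$ lies in $\mathcal T$. The map \eqref{eq:assembly} is an equivalence when $M$ is replaced by an induced object, and hence by any object of $\mathcal T$.
\end{proof}

\section{Higher real $K$-theories and Real Johnson--Wilson theories}

It remains to compute the ideals $I_g(m)$ in our two cases. In both we use the following fact: for any formal group law $F$,
\begin{equation}\label{eq:diff}
x-_Fy=(x-y)\cdot(\text{a power series with constant term }1).
\end{equation}
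This holds because $x-_Fy$ vanishes when $x=y$ and has linear part $x-y$.

\subsection{The spectra $\EO_n(G)$}
Recall that $E_*=E_0[u^{\pm1}]$, where $E_0$ is local with maximal ideal $\mm$ and residue field $k$. By the Goerss--Hopkins--Miller theorem \cite{gh}, $\mathbb G_n$ acts on the $\mathbb E_\infty$-ring $E$. The induced action on $E^0(\CP^\infty)/\mm=k[[t]]$ is the tautological action on the ring of functions of $\Gamma$.

\begin{lemma}\label{lem:morava}
Let $1\neq g\in\mathbb G_n$ and $m<\infty$. The following are equivalent:
\begin{enumerate}
\item $I_g(m)\neq E_*$;
\item $I_g(m)\subset\mm E_*$;
\item $g$ acts trivially on $k[t]/(t^{m+1})$;
\item $g\in\Aut(\Gamma)$ and $m<p^{n\nu(g-1)}$.
\end{enumerate}
In particular, $I_g(\infty)=E_*$.
\end{lemma}

\begin{proof}
Every proper homogeneous ideal of $E_*$ lies in $\mm E_*$, so (1) and (2) are equivalent.

Condition (2) says that $g$ acts trivially on $E^*(\CP^m)/\mm=k[u^{\pm1}][t]/(t^{m+1})$. This is equivalent to (3), because the action on $u$ is determined by the action on $\pi_2E/\mm=\widetilde E^0(\CP^1)/\mm=(t)/(t^2)$.

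Finally, (3) says that $g\in\Aut(\Gamma)$ and $g(t)\equiv t$ modulo $t^{m+1}$. By \eqref{eq:diff}, the leading term of $g(t)-t$ is that of $g(t)-_\Gamma t$, and this has degree $p^{n\nu(g-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eo}]
If $m\geq p^{N(G)}$, then $I_g(m)=E_*$ for all $1\neq g\in G$ by Lemma \ref{lem:morava}. Theorem \ref{thm:upper}, with $R=M=E$, shows that $E^{hG}\otimes\X(m)$ is complex-orientable.

If $m<p^{N(G)}$, then $I_g(m)\subset\mm E_*$ for some $1\neq g\in G$. The map $E\otimes E^{hG}\to E\otimes E\to E$ is equivariant, and $g$ acts trivially on $E_*/\mm$. So Proposition \ref{prop:lower} applies to the resulting map $\lambda\colon E_*(E^{hG})\to E_*/\mm$, and $E^{hG}\otimes\X(m)$ is not complex-orientable. Thus $\Phi(\EO_n(G))=p^{N(G)}$.

To evaluate $N(G)$, note that an element $g\in\Aut(\Gamma)$ of order $d>1$ generates a cyclotomic field $\mathbb Q_p(\zeta_d)$ in the division algebra $\End(\Gamma)[1/p]$, and that $\nu(p)=1$. Hence $\nu(g-1)=1/(p^{r-1}(p-1))$ if $d=p^r$, and $\nu(g-1)=0$ if $d$ is not a power of $p$. The largest value occurs for $d=p$. So $N(G)=n/(p-1)$ if $G\cap\Aut(\Gamma)$ has an element of order $p$, and $N(G)=0$ otherwise.
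\end{proof}

\begin{remark}\label{rmk:galois}
In the arXiv version of \cite{carrick}, $\mathbb G_n$ is written as $\Aut(\Gamma)\rtimes\Gal(k/\F_p)$. The maximum defining $N(G)$ is taken there over the nonidentity elements of $\pi(G)$, where $\pi$ is the projection of sets onto $\Aut(\Gamma)$. This agrees with our definition whenever $\pi(G)\subset G$, for instance when $G\subset\Aut(\Gamma)$.

In general it gives only an upper bound. Let $\Gamma$ be the multiplicative group over $\F_4$, and let $G$ be generated by $(-1,\mathrm{Frob})$, which has order two. The formula using $\pi(G)$ gives defect $2$. But if $\omega\in E_0=W(\F_4)$ is a primitive cube root of unity, then $-\omega$ has trace one. So $E^{hG}$ is an even ring, and its defect is $1$.
\end{remark}

\subsection{The spectra $\ER(n)$}
Let $p=2$, and let $\gamma$ generate $C_2$. We recall the following from \cite{hk} and \cite[\S\S2, 4, 6]{klw}. Inverting the equivariant lift of $v_n$ in $2$-local Real bordism gives an even ring $R$ with $C_2$-action, with $R_*=(\MU_{(2)})_*[v_n^{-1}]$. The element $\gamma$ acts on $R_{2i}$ by $(-1)^i$, and $\theta_\gamma(x)=-[-1](x)$.

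The Real Johnson--Wilson spectrum is an $R$-module $M$ with underlying spectrum $\mathrm E(n)$, and $\ER(n)=M^{hC_2}$. It comes with a module map $R\to M$, which induces the quotient map
\[R_*\to\mathrm E(n)_*=\Z_{(2)}[v_1,\ldots,v_{n-1},v_n^{\pm1}].\]
We also use the standard congruences
\begin{equation}\label{eq:two}
[2](x)\equiv v_jx^{2^j}\pmod{2,v_1,\ldots,v_{j-1},x^{2^j+1}}.
\end{equation}

\begin{lemma}\label{lem:real}
The ideal $I_\gamma(m)$ is generated by the coefficients of $x,\ldots,x^m$ in $[2](x)$. It is the unit ideal if $m\geq2^n$, and it lies in $(2,v_1,\ldots,v_{n-1})$ if $m<2^n$.
\end{lemma}

\begin{proof}
The elements $\gamma a-a$ generate the ideal $(2)$, since $\gamma$ acts by signs and negates the unit $v_n$. Also, $2$ is the linear coefficient of $[2](x)$. So we may work modulo $2$, where $\theta_\gamma(x)-x=x-[-1](x)$. By \eqref{eq:diff}, this is a unit multiple of $x-_F[-1](x)=[2](x)$, which proves the first claim.

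By \eqref{eq:two} and induction on $j$, the ideal $I_\gamma(2^n)$ contains $v_1,\ldots,v_n$, so it is the unit ideal. The last claim is \eqref{eq:two} for $j=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:er}]
If $m\geq2^n$, then $\ER(n)\otimes\X(m)$ is complex-orientable by Lemma \ref{lem:real} and Theorem \ref{thm:upper}.

If $m<2^n$, then $I_\gamma(m)$ lies in the kernel $I$ of $R_*\to\mathrm E(n)_*\to\F_2[v_n^{\pm1}]$. The equivariant map $R\otimes M^{hC_2}\to R\otimes M\to M$ induces
\[\lambda\colon R_*\ER(n)\to\mathrm E(n)_*\to\F_2[v_n^{\pm1}]=R_*/I.\]
This satisfies $\lambda(1)=1$ and $\lambda\gamma=\lambda$, so $\ER(n)\otimes\X(m)$ is not complex-orientable by Proposition \ref{prop:lower}. Thus $\Phi(\ER(n))=2^n$.

For the ring structure, let $m\geq2^n$, and put $A=\ER(n)\otimes\X(m)$ and $B=\mathrm E(n)\otimes\X(m)$. The spectrum $\mathrm E(n)$ is an even ring, and the natural isomorphism
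\[\mathrm E(n)_*\otimes_{\MU_*}\MU_*Z\cong\mathrm E(n)_*Z\]
is multiplicative and $\gamma$-equivariant. So $\gamma$ acts multiplicatively on this homology theory. There are no nonzero phantom maps between even Landweber exact spectra \cite[\S2.1]{hs}, in particular none from $\mathrm E(n)\otimes\mathrm E(n)$ to $\mathrm E(n)$. Hence $\gamma$ is a homotopy ring automorphism of $\mathrm E(n)$, and so of $B$.

The maps $\Sph\to B$ and $A\otimes A\to B\otimes B\to B$ are therefore $\gamma$-invariant. By \eqref{eq:inv} they lift uniquely to $A$. The unit, associativity and commutativity laws hold in $A$ because they hold in $B$ and $[Z,A]\to[Z,B]$ is injective for all $Z$. So $A$ is an even ring, $A\to B$ is a ring map, and $A_*=B_*^{C_2}$.

Finally, orient $A$ and give $B$ the induced orientation. The ring $B_*=\mathrm E(n)_*[b_1,\ldots,b_{m-1}]$ is Landweber exact, a property that does not depend on the orientation. With $e$ as in Lemma \ref{lem:trace}, the map $a\mapsto\tr(ea)$ is an $A_*$-linear retraction of $B_*$ onto $A_*$. A direct summand of a Landweber exact $\MU_*$-module is Landweber exact, so $A_*$ is too.
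\end{proof}

\subsection{Spectra of infinite defect}
The lower bound does not need $g$ to have finite order. It therefore gives the following results of \cite{carrick} as well.

\begin{corollary}\label{cor:infinite}
A spectrum $A$ has infinite chromatic defect in each of these cases:
\begin{enumerate}
\item there is a $K(n)$-equivalence $\Sph\to A$ for some $n\geq1$, as for $L_{K(n)}\Sph$ and for the connective image of $J$ spectrum;
\item $A$ is a nonzero finite spectrum.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $m<\infty$ and let $E=E_n$. The group $\mathbb G_n$ is infinite, and the subgroup $U$ acting trivially on the finite ring $k[t]/(t^{m+1})$ has finite index. By Lemma \ref{lem:morava} and Proposition \ref{prop:lower}, it suffices to find $1\neq g\in U$ and a $g$-invariant $E_*$-linear map $\lambda\colon E_*A\to E_*/\mm$ with $\lambda(1)=1$.

In case (1), since $E$ is $K(n)$-local, its unit extends uniquely to a map $f\colon A\to E$. By uniqueness, $gf=f$ for all $g$. Take any $1\ne g\in U$, and let $\lambda$ be induced by $E\otimes A\to E\otimes E\to E$.

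In case (2), choose $p$ and $n$ with $K(n)_*A\neq0$. Tensoring with the dual of $A$ cannot increase the defect, so we may assume that $A$ is a ring spectrum. Then $E_0A$ is a nonzero $E_0$-algebra that is finitely generated as a module. So $E_0A/\mm$ is finite, and $1\neq0$ in it by Nakayama's lemma. Some $1\neq g\in U$ acts trivially on this finite set. Choose a $k$-linear map $E_0A/\mm\to k$ sending $1$ to $1$. Extend it $u$-linearly in even degrees and by zero in odd degrees. Since $g$ fixes $u$ modulo $\mm$, this is the required $\lambda$.
\end{proof}

\end{document}
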